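# A Short Proof of the Deterministic Cramér-Rao Bound for Strictly Non-Circular Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinwandt, Roemer, Haardt, and Del Galdo derived the deterministic Cramér-Rao bound (CRB) for the multi-dimensional ($R$-D) parameter estimation of strictly non-circular (NC) sources. In this paper, we give a short, self-contained proof of their formula. We apply the Fisher information matrix to one explicit family of vectors and read the bound off the result. The proof needs no vectorization, no augmented data model, and no inversion formula for partitioned matrices. It covers arbitrary arrays, coherent sources, and more sources than sensors, and it shows that the formula is defined exactly when the Fisher information matrix is invertible. As by-products, we characterize the scenarios without an NC gain and bound the number of resolvable sources.

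## I. Introduction

Estimating the frequencies of superimposed $R$-D exponentials is a basic task in radar, sonar, and channel sounding. With modulations such as BPSK or PAM, the symbols of each source stay on a line through the origin of the complex plane. Such sources are called strictly non-circular or rectilinear. Algorithms that use this structure, such as $R$-D NC ESPRIT [2], can be more accurate and resolve more sources than their conventional counterparts. Their natural benchmark is a CRB that includes the same structure.

The deterministic CRB for arbitrary signals is due to Stoica and Nehorai [3]. Its NC counterpart was stated for the 2-D case in [4] and proved for the $R$-D case in [1, Theorem 1]. That proof vectorizes the data, computes six blocks of the Fisher information matrix (FIM), and inserts them into a seven-term formula for the inverse of a $3\times3$ block matrix.

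Shorter techniques are available. Scharf and McWhorter [5] interpret the CRB through Gram matrices and projections. Stoica and Larsson [6] obtain the bound of [3] by a change of parameters that makes the FIM block diagonal. For rectilinear sources, Abeida and Delmas [7], [8] work with compact bounds for the directions and phases jointly, based on the steering matrix stacked on its conjugate. The shortest route to the theorem of [1] that we know combines these tools and then removes the phases by a partitioned inversion.

In this paper, we take a more direct route. A block of an inverse matrix is known once the corresponding linear equations are solved. Every derivative of the noise-free data is a rank-one matrix, so these equations can be solved by substitution. The substitution for the symbols is the regression that also underlies [6], and we claim no novelty for it or for the bound. Our contribution is a proof in which this substitution is the only device needed.

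In a second, shorter part, we give one criterion that contains the three cases without an NC gain found in [1]. It is an explicit instance of the tangent-space condition of Zheng and Yang [9, Proposition 1], and we prove it directly.

Section II describes the data model. Section III states the bound and compares the derivations, Section IV draws consequences, and Section V concludes. The proofs of the two theorems are in the appendices.

*Notation:* The superscripts $\mathsf T$, $*$, $\mathsf H$, and $+$ stand for transpose, conjugate, conjugate transpose, and pseudo-inverse. We write $\odot$ and $\otimes$ for the Hadamard and Kronecker products, and $\mathbf 1_{m\times n}$ for an all-ones matrix. Complex matrices are regarded as elements of a real vector space with the inner product $\langle\mathbf U,\mathbf V\rangle=\operatorname{Re}\operatorname{Tr}\{\mathbf U^{\mathsf H}\mathbf V\}$. References to statements of [1] follow its April 2015 arXiv version.

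## II. Data Model

An array of $M$ sensors records $N$ snapshots of $d$ strictly non-circular sources,

$$
\mathbf X=\mathbf A\boldsymbol\Psi\mathbf S_0+\mathbf N\in\mathbb C^{M\times N}. \tag{1}
$$

The $i$-th column of $\mathbf A$ is a steering vector $\mathbf a(\mu_i^{(1)},\dots,\mu_i^{(R)})$, where $\mathbf a$ is any differentiable function. The matrix $\boldsymbol\Psi=\operatorname{diag}\{e^{\mathrm j\varphi_i}\}_{i=1}^d$ holds the rotation phases, and $\mathbf S_0\in\mathbb R^{d\times N}$ holds the deterministic symbols, with rows $\mathbf s_1^{\mathsf T},\dots,\mathbf s_d^{\mathsf T}$. The entries of $\mathbf N$ are independent, zero-mean, circular complex Gaussian variables of variance $\sigma_{\mathrm n}^2$.

The frequencies are collected mode by mode in $\boldsymbol\mu\in\mathbb R^{Rd}$. The phases $\boldsymbol\varphi$, the symbols $\mathbf S_0$, and $\sigma_{\mathrm n}^2$ are unknown nuisance parameters.

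Let $\mathbf D=[\mathbf D^{(1)},\dots,\mathbf D^{(R)}]$, where the $i$-th column of $\mathbf D^{(r)}$ is the derivative of the $i$-th steering vector with respect to $\mu_i^{(r)}$. With $\mathbf B=\mathbf A\boldsymbol\Psi$ and $\mathbf E=\mathbf D(\mathbf I_R\otimes\boldsymbol\Psi)$, the real matrices of [1] are defined by

$$
\mathbf G_0+\mathrm j\mathbf H_0=\mathbf B^{\mathsf H}\mathbf B,\qquad
\mathbf G_1+\mathrm j\mathbf H_1=\mathbf E^{\mathsf H}\mathbf B,\qquad
\mathbf G_2=\operatorname{Re}\{\mathbf E^{\mathsf H}\mathbf E\}. \tag{2}
$$

Finally, let $\hat{\mathbf R}=\mathbf S_0\mathbf S_0^{\mathsf T}/N$. For a matrix $\mathbf U$ of size $md\times nd$, we write

$$
[\![\mathbf U]\!]=\mathbf U\odot(\mathbf 1_{m\times n}\otimes\hat{\mathbf R}). \tag{3}
$$

This operation is linear and commutes with transposition. The formula in [1] prints $\mathbf 1_{R\times R}\otimes\hat{\mathbf R}$ in every Hadamard product. For the sizes to agree, it has to be read as in (3), which is also how the FIM blocks in [1, Appendix A] are written.

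## III. Deterministic $R$-D NC Cramér-Rao Bound

### A. Fisher Information Matrix

We first recall the Gaussian FIM, which is a special case of the Slepian-Bangs formula [10]. Let $\mathbf V$ be the mean of $\mathbf X$. Up to a constant, the log-likelihood is $-MN\log\sigma_{\mathrm n}^2-\|\mathbf X-\mathbf V\|^2/\sigma_{\mathrm n}^2$. The score of a real parameter of $\mathbf V$ is therefore $(2/\sigma_{\mathrm n}^2)\langle\partial_p\mathbf V,\mathbf N\rangle$. Each real coordinate of $\mathbf N$ has variance $\sigma_{\mathrm n}^2/2$, so the FIM of these parameters is

$$
J_{p,q}=\frac{2}{\sigma_{\mathrm n}^2}\,\langle\partial_p\mathbf V,\partial_q\mathbf V\rangle. \tag{4}
$$

These scores are odd in $\mathbf N$, whereas the score of $\sigma_{\mathrm n}^2$ is even and has positive variance. Hence, the noise power decouples and can be left out.

From now on, $\mathbf J$ is the matrix (4) for the parameters $(\boldsymbol\mu,\boldsymbol\varphi,\mathbf S_0)$. The NC CRB $\mathbf C^{(\mathrm{nc})}$ is the upper left $Rd\times Rd$ block of $\mathbf J^{-1}$.

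### B. Closed-Form Expression

Whenever the inverses involved exist, define

$$
\begin{aligned}
\mathbf K&=[\![\mathbf G_2-\mathbf G_1\mathbf G_0^{-1}\mathbf G_1^{\mathsf T}]\!], &
\mathbf L&=[\![\mathbf H_1-\mathbf G_1\mathbf G_0^{-1}\mathbf H_0]\!],\\
\mathbf P&=[\![\mathbf G_0-\mathbf H_0^{\mathsf T}\mathbf G_0^{-1}\mathbf H_0]\!], &
\mathbf Q&=\mathbf K-\mathbf L\mathbf P^{-1}\mathbf L^{\mathsf T}.
\end{aligned} \tag{5}
$$

The following theorem is [1, Theorem 1], supplemented by its exact range of validity.

**Theorem 1.** *The FIM $\mathbf J$ is invertible if and only if $\mathbf G_0$, $\mathbf P$, and $\mathbf Q$ are invertible. In this case, $[\![\mathbf G_0]\!]$ is invertible as well, and*

$$
\mathbf C^{(\mathrm{nc})}=\frac{\sigma_{\mathrm n}^2}{2N}\,\mathbf Q^{-1}. \tag{6}
$$

*Equivalently, in the form given in [1],*

$$
\begin{aligned}
\mathbf C^{(\mathrm{nc})}=\frac{\sigma_{\mathrm n}^2}{2N}\Big\{
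&[\![\mathbf G_2-\mathbf G_1\mathbf G_0^{-1}\mathbf G_1^{\mathsf T}]\!]\\
&+[\![\mathbf G_1\mathbf G_0^{-1}\mathbf H_0]\!]\,\mathbf P^{-1}\,[\![\mathbf H_1^{\mathsf T}-\mathbf H_0^{\mathsf T}\mathbf G_0^{-1}\mathbf G_1^{\mathsf T}]\!]\\
&+[\![\mathbf H_1]\!]\,[\![\mathbf G_0]\!]^{-1}\,[\![\mathbf H_0^{\mathsf T}\mathbf G_0^{-1}\mathbf G_1^{\mathsf T}]\!]\\
&+[\![\mathbf H_1]\!]\,[\![\mathbf G_0]\!]^{-1}\,[\![\mathbf H_0^{\mathsf T}\mathbf G_0^{-1}\mathbf H_0]\!]\,\mathbf P^{-1}\,[\![\mathbf H_0^{\mathsf T}\mathbf G_0^{-1}\mathbf G_1^{\mathsf T}]\!]\\
&-[\![\mathbf H_1]\!]\,\mathbf P^{-1}\,[\![\mathbf H_1^{\mathsf T}]\!]\Big\}^{-1}.
\end{aligned} \tag{7}
$$

*Proof:* See Appendix A. ∎

The array need not be separable or centro-symmetric. Neither $\mathbf A^{\mathsf H}\mathbf A$ nor $\hat{\mathbf R}$ is inverted, so the cases $d>M$, $N<d$, and coherent sources need no separate treatment. For $R=1$, the bracket (3) is the Hadamard product with $\hat{\mathbf R}$, and we recover [1, Corollary 1].

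### C. Comparison with Earlier Derivations

Table I lists the steps that the present proof avoids. Its middle column is the route obtained by applying the method of [6] to the augmented model of [7], [8]. It reflects our recollection of these methods and does not reproduce a particular printed proof.

**Table I. Steps used to reach (7)**

| Step | Proof in [1] | Route via [6]–[8] | Appendix A |
|---|---|---|---|
| Data stacked on its conjugate | no | yes | no |
| Jacobian of the vectorized data | yes | yes | no |
| Block diagonalization of the FIM | no | yes | no |
| Inversion formula for partitioned matrices | $3\times3$ | $2\times2$ | none |
| Conversion of an augmented projector to $\mathbf G_n,\mathbf H_n$ | no | yes | no |

These steps are replaced by one matrix-vector product, equation (13). It yields both the bound and the invertibility criterion.

## IV. Analysis of the Deterministic $R$-D NC CRB

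In this section, we compare $\mathbf C^{(\mathrm{nc})}$ with the bound $\mathbf C$ of [3], for which the signal matrix is an unconstrained complex unknown. Both bounds are evaluated at $\mathbf S=\boldsymbol\Psi\mathbf S_0$. Nothing in this section is needed for Theorem 1.

### A. Scenarios without an NC Gain

**Theorem 2.** *Suppose that the FIM for arbitrary signals is invertible. Then $\mathbf J$ is invertible and $\mathbf C^{(\mathrm{nc})}\preceq\mathbf C$. Equality holds if and only if*

$$
\operatorname{Im}\big\{e^{\mathrm j(\varphi_i-\varphi_k)}\,[\mathbf A^{+}\mathbf D^{(r)}]_{k,i}\big\}=0 \tag{8}
$$

*for every mode $r$ and every pair $(k,i)$ for which $\mathbf s_k$ and $\mathbf s_i$ are not proportional.*

*Proof:* See Appendix B. ∎

The three special cases of [1, Section IV] follow.

*Remark 1 (equal phases):* For a centro-symmetric array with the phase reference at its centroid, $\boldsymbol\Pi\mathbf a^*=\mathbf a$ holds identically for a fixed permutation matrix $\boldsymbol\Pi$. Thus, $\boldsymbol\Pi\mathbf A^*=\mathbf A$ and $\boldsymbol\Pi\mathbf D^*=\mathbf D$, so $\mathbf A^{\mathsf H}\mathbf A$, $\mathbf A^{\mathsf H}\mathbf D$, and $\mathbf A^+\mathbf D$ are real. If all phases agree modulo $\pi$, then (8) holds and there is no gain.

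*Remark 2 (coherent sources or a single source):* If all $\mathbf s_i$ are proportional, and in particular if $d=1$, there is no pair to test. The two bounds then coincide for every array and all source powers.

### B. Maximum Number of Resolvable Sources

**Corollary 1.** *If $\mathbf J$ is invertible, then*

$$
d\le 2M-R-1\qquad\text{and}\qquad (R+1)\,d\le(2M-d)\operatorname{rank}\mathbf S_0. \tag{9}
$$

*Proof:* The $(R+1)d$ matrices $\bar{\mathbf f}_q\mathbf s_q^{\mathsf T}$ in (12) are linearly independent over $\mathbb R$, since a vanishing combination would give a null vector of $\mathbf J$. The vectors $\bar{\mathbf f}_q$ lie in the real space $\{\mathbf x:\operatorname{Re}\{\mathbf B^{\mathsf H}\mathbf x\}=\mathbf 0\}$, which has dimension $2M-d$ because $\mathbf G_0$ is invertible. The $R+1$ matrices of one source share the factor $\mathbf s_q$, which gives the first inequality. All the matrices lie in a space of dimension $(2M-d)\operatorname{rank}\mathbf S_0$, which gives the second. ∎

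For $R=1$, the first inequality is the upper limit $d\le2(M-1)$ that is supported numerically in [1]. The second shows that pairwise non-coherent sources with distinct phases need not attain it, contrary to the inference in [1, Section IV-D]. For example, take $M=4$, $d=6$, $N=2$, and $\mathbf s_i=[\cos(i\pi/7),\ \sin(i\pi/7)]^{\mathsf T}$. No two sources are coherent, but (9) would require $12\le4$.

## V. Conclusion

In this paper, we have proved the deterministic $R$-D NC CRB of [1] in full generality by solving the linear equations of the FIM by substitution. The argument reduces the published expression to the two-term form (5)–(6) and determines exactly when it is valid. We have also obtained a criterion for the absence of an NC gain and two limits on the number of sources.

## Appendix A: Proof of Theorem 1

Let $\mathbf f_1,\dots,\mathbf f_{(R+1)d}$ be the columns of $\mathbf F=[\mathbf E,\ \mathrm j\mathbf B]$, and continue the symbol vectors periodically by $\mathbf s_{p+d}=\mathbf s_p$. The derivative of the mean $\mathbf V=\mathbf B\mathbf S_0$ with respect to the $p$-th entry of $(\boldsymbol\mu,\boldsymbol\varphi)$ is $\mathbf f_p\mathbf s_p^{\mathsf T}$.

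Consider a real direction $(\mathbf w,\mathbf Z)$, where $\mathbf w=(\mathbf u,\mathbf v)$ refers to $(\boldsymbol\mu,\boldsymbol\varphi)$ and $\mathbf Z$ refers to $\mathbf S_0$. The derivative of $\mathbf V$ in this direction is

$$
\mathbf Y=\sum_q w_q\,\mathbf f_q\mathbf s_q^{\mathsf T}+\mathbf B\mathbf Z. \tag{10}
$$

By (4), the entries of the vector $\mathbf J\cdot(\mathbf w,\mathbf Z)$ are $2/\sigma_{\mathrm n}^2$ times

$$
\operatorname{Re}\{\mathbf f_p^{\mathsf H}\mathbf Y\mathbf s_p\}\ \text{ for }(\boldsymbol\mu,\boldsymbol\varphi),
\qquad
\operatorname{Re}\{\mathbf B^{\mathsf H}\mathbf Y\}\ \text{ for }\mathbf S_0. \tag{11}
$$

*Substitution.* Let $\mathbf G_0=\operatorname{Re}\{\mathbf B^{\mathsf H}\mathbf B\}$ be invertible. The symbol entries in (11) vanish exactly when $\mathbf Z$ equals

$$
\mathbf Z_{\mathbf w}=-\sum_q w_q\,\mathbf G_0^{-1}\operatorname{Re}\{\mathbf B^{\mathsf H}\mathbf f_q\}\,\mathbf s_q^{\mathsf T}.
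$$

For this choice,

$$
\mathbf Y=\sum_q w_q\,\bar{\mathbf f}_q\mathbf s_q^{\mathsf T},
\qquad
\bar{\mathbf F}=\mathbf F-\mathbf B\mathbf G_0^{-1}\operatorname{Re}\{\mathbf B^{\mathsf H}\mathbf F\}. \tag{12}
$$

The other entries in (11) become $\sum_q\operatorname{Re}\{\mathbf f_p^{\mathsf H}\bar{\mathbf f}_q\}(\mathbf s_p^{\mathsf T}\mathbf s_q)\,w_q$. They form the vector $N[\![\operatorname{Re}\{\mathbf F^{\mathsf H}\bar{\mathbf F}\}]\!]\mathbf w$, and (2) gives

$$
\operatorname{Re}\{\mathbf F^{\mathsf H}\bar{\mathbf F}\}
=\begin{bmatrix}\mathbf G_2&-\mathbf H_1\\-\mathbf H_1^{\mathsf T}&\mathbf G_0\end{bmatrix}
-\begin{bmatrix}\mathbf G_1\\-\mathbf H_0^{\mathsf T}\end{bmatrix}\mathbf G_0^{-1}\begin{bmatrix}\mathbf G_1^{\mathsf T}&-\mathbf H_0\end{bmatrix}.
$$

In the notation of (5), we have thus shown that

$$
\mathbf J\cdot(\mathbf u,\mathbf v,\mathbf Z_{\mathbf w})
=\frac{2N}{\sigma_{\mathrm n}^2}\,\big(\mathbf K\mathbf u-\mathbf L\mathbf v,\ \ \mathbf P\mathbf v-\mathbf L^{\mathsf T}\mathbf u,\ \ \mathbf 0\big). \tag{13}
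$$

*The bound.* Let $\mathbf J$ be invertible. As a Gram matrix, it is then positive definite. Its principal blocks for the symbols of one snapshot and for the phases are positive multiples of $\mathbf G_0$ and $[\![\mathbf G_0]\!]$, so both are invertible. Equation (13) with $\mathbf u=\mathbf 0$ gives $\mathbf v^{\mathsf T}\mathbf P\mathbf v>0$ for $\mathbf v\ne\mathbf 0$, so $\mathbf P$ is invertible too.

Now take any $\mathbf u$ and set $\mathbf v=\mathbf P^{-1}\mathbf L^{\mathsf T}\mathbf u$. The right-hand side of (13) becomes $(2N/\sigma_{\mathrm n}^2)(\mathbf Q\mathbf u,\mathbf 0,\mathbf 0)$. Multiplying by $\mathbf J^{-1}$ and keeping the first $Rd$ entries yields

$$
\mathbf u=\frac{2N}{\sigma_{\mathrm n}^2}\,\mathbf C^{(\mathrm{nc})}\mathbf Q\,\mathbf u\qquad\text{for all }\mathbf u.
$$

Hence, $\mathbf Q$ is invertible and (6) holds.

*The form (7).* Put $\mathbf U=[\![\mathbf G_1\mathbf G_0^{-1}\mathbf H_0]\!]$, so that $\mathbf L=[\![\mathbf H_1]\!]-\mathbf U$. Since $[\![\mathbf H_0^{\mathsf T}\mathbf G_0^{-1}\mathbf H_0]\!]=[\![\mathbf G_0]\!]-\mathbf P$, the third and fourth terms in (7) add up to $[\![\mathbf H_1]\!]\mathbf P^{-1}\mathbf U^{\mathsf T}$. Together with the fifth term, they give $-[\![\mathbf H_1]\!]\mathbf P^{-1}\mathbf L^{\mathsf T}$. The first two terms are $\mathbf K+\mathbf U\mathbf P^{-1}\mathbf L^{\mathsf T}$, so the total is $\mathbf Q$.

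*The converse.* Let $\mathbf G_0$, $\mathbf P$, and $\mathbf Q$ be invertible, and let $\mathbf J\cdot(\mathbf u,\mathbf v,\mathbf Z)=\mathbf 0$. Then $\mathbf Z=\mathbf Z_{\mathbf w}$, and (13) gives $\mathbf v=\mathbf P^{-1}\mathbf L^{\mathsf T}\mathbf u$ and $\mathbf Q\mathbf u=\mathbf 0$. Thus, $\mathbf u$, $\mathbf v$, and $\mathbf Z$ vanish, and $\mathbf J$ is invertible. ∎

## Appendix B: Proof of Theorem 2

By (4), an FIM is invertible exactly when the derivatives of the mean are linearly independent over $\mathbb R$. The two models have the same frequency derivatives. Their nuisance derivatives span

$$
\mathcal W=\{\mathbf B\mathbf Z:\mathbf Z\in\mathbb C^{d\times N}\},\qquad
\mathcal W^{(\mathrm{nc})}=\{\mathbf B(\mathbf Z+\mathrm j\operatorname{diag}\{\mathbf v\}\mathbf S_0):\mathbf Z,\mathbf v\text{ real}\}\subseteq\mathcal W.
$$

The hypothesis implies that $\mathbf B$ has full column rank, that no $\mathbf s_i$ is zero, and that the frequency derivatives are independent modulo $\mathcal W$. Consequently, the derivatives of the NC model are independent, and $\mathbf J$ is invertible.

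Let $\mathbf Y_{\mathbf u}=\sum_{p\le Rd}u_p\mathbf f_p\mathbf s_p^{\mathsf T}$. In either model, consider the direction $\boldsymbol\xi$ that the FIM maps to $(\mathrm{CRB}^{-1}\mathbf u,\mathbf 0)$. Its frequency part is $\mathbf u$, so the derivative of the mean along $\boldsymbol\xi$ differs from $\mathbf Y_{\mathbf u}$ by an element of the nuisance span. By (4), this derivative is also orthogonal to the span. Evaluating the quadratic form of the FIM at $\boldsymbol\xi$ shows that $\mathbf u^{\mathsf T}\mathrm{CRB}^{-1}\mathbf u$ is $2/\sigma_{\mathrm n}^2$ times the squared distance from $\mathbf Y_{\mathbf u}$ to the span, as in [5].

The orthogonal projection onto $\mathcal W$ is multiplication by $\mathbf B\mathbf B^+$. Pythagoras' theorem therefore gives

$$
\mathbf u^{\mathsf T}\big((\mathbf C^{(\mathrm{nc})})^{-1}-\mathbf C^{-1}\big)\mathbf u
=\frac{2}{\sigma_{\mathrm n}^2}\operatorname{dist}^2\big(\mathbf B\mathbf B^+\mathbf Y_{\mathbf u},\ \mathcal W^{(\mathrm{nc})}\big)\ge0.
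$$

This proves $\mathbf C^{(\mathrm{nc})}\preceq\mathbf C$. Equality holds exactly when $\mathbf B\mathbf B^+\mathbf f_p\mathbf s_p^{\mathsf T}\in\mathcal W^{(\mathrm{nc})}$ for every $p\le Rd$.

For $p=(r-1)d+i$, the vector $\mathbf c=\mathbf B^+\mathbf f_p$ has the entries $c_k=e^{\mathrm j(\varphi_i-\varphi_k)}[\mathbf A^+\mathbf D^{(r)}]_{k,i}$. The membership means that, for each $k$, $\operatorname{Im}\{c_k\}\,\mathbf s_i=v_k\mathbf s_k$ for some real $v_k$. Such a $v_k$ exists if and only if $\operatorname{Im}\{c_k\}=0$ or $\mathbf s_i$ is proportional to $\mathbf s_k$. ∎
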